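\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Meromorphic solutions of a nonlinear diffusion equation with absorption and production: classification and integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all physical values of the parameters of a one-equation turbulence model, we determine every solution which is meromorphic in the whole complex plane of the space variable. The classification extends to negative diffusion exponents. For the exponent $-4/3$ it contains a five-parameter family, which we integrate with elliptic and hyperelliptic functions.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 35C05, 30D20, 34A05, 76F60.

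\section{Introduction}

The partial differential equation (PDE)
\[
u_t=(u^{b+1})_{xx}-\hat c\,u^{b+1}+\hat d\,u^{1-b}
\]
was studied by Maire \cite{Maire} as a model for the diffusion, absorption and production of turbulent kinetic energy. Its physical parameters are positive, and the reference exponent is $b=1/2$. In the variable $w=(1+1/b)u^b$ it is polynomial,
\begin{equation}\label{PDEb}
w_t=b\,ww_{xx}+w_x^2-c\,w^2+d .
\end{equation}
We assume $b$ real, $b\ne0,-1$, and $cd\neq0$. Taking $kx$ and $ct$ as new independent variables, with $k^2=c/(b+1)$, we obtain
\begin{equation}\label{PDE}
w_t=N[w]+\delta,\qquad N[w]\equiv n\,ww_{xx}+(1-n)w_x^2-w^2,\qquad n=\frac{b}{b+1},\quad \delta=\frac dc .
\end{equation}
Thus $n$ is real, $n\neq0,1$, and $\delta\ne0$. The physical range is $0<n<1$.

Exact solutions of (\ref{PDEb}) are wanted as test cases for numerical codes. Maire found one by the method of Galaktionov and Posashkov \cite{GP}. Conte \cite{Conte} then applied Lie symmetries and singular manifold truncations. He obtained further solutions of the same type, a solution defined by a Lam\'e equation, and two elementary solutions for $b=-4/3$. He suggested that more would come from a truncation with two singular manifolds, and that polynomials of degree two in a hyperbolic cosine might give physical ones.

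Each of these methods assumes a form for the solution, so none can show that a list is complete. For travelling waves of other equations, completeness has been proved by complex analysis, see for instance \cite{Eremenko}. Our first result concerns the PDE itself, and assumes nothing about the form or the growth of the solution.

\begin{theorem}\label{T1}
Let $D$ be any disc of the complex $t$-plane, and let $w$ be a solution of (\ref{PDE}) meromorphic in $\CC\times D$. If $n$ is a negative integer, assume that $w$ is holomorphic. Then $w$ belongs to one of the following families of solutions.
\begin{itemize}
\item[(I)] $n$ is arbitrary, and $w=a_0(t)+a_+(t)e^{x}+a_-(t)e^{-x}$, with coefficients obeying (\ref{sysI}).
\item[(II)] $n=4$, i.e.\ $b=-4/3$, and
\[
w=s+\tfrac23\bigl(B_+e^{x/2}+B_-e^{-x/2}\bigr)+\tfrac16\bigl(A_+e^{x}+A_-e^{-x}\bigr),
\]
with coefficients $s(t),B_\pm(t),A_\pm(t)$ obeying (\ref{sysII}).
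\item[(III)] $n=2m$ with $m\ge3$ an integer, and
\[
w=K\cosh^{2m}\frac{\xi}{2m}+2\alpha\binom{2m}{m}^{-1}\sum_{j=1}^m\binom{2m}{m+j}\sinh\frac{j\xi}{m},
\]
where $\xi=x-x_0+(2-n)\alpha t$, $\alpha^2=\delta$, and $K,x_0$ are constants.
\end{itemize}
In particular, for every $b>0$, family (I) contains all the meromorphic solutions.
\end{theorem}

Family (I) reduces to a quadrature and family (III) is explicit. The five-dimensional invariant subspace behind (II) is due to Galaktionov \cite{Gal,GS}. Without reaction terms ($c=d=0$), its dynamics was integrated in part by King \cite{King} and completely by Svirshchevskii \cite{Svir}. With production ($d\neq0$), we know of no earlier integration of the system, and Conte's two solutions are elementary members of the family. Our second result is its integration. Theorem~\ref{T2} gives a four-parameter solution in Weierstrass functions, and Theorem~\ref{T3} gives the five-parameter solution on a curve of genus three.

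Section~\ref{S2} checks the three families. Section~\ref{S3} studies the singularities of an arbitrary solution, in particular $x=\infty$. Section~\ref{S4} shows that the expansion at infinity terminates, and completes the proof of Theorem~\ref{T1}. Section~\ref{S5} is devoted to $b=-4/3$.

\section{Solutions obtained by invariant subspaces and by reduction}\label{S2}

For family (I), which goes back to \cite{GP,Gal} (see also \cite{KV}), the PDE reduces to the ordinary differential equations (ODEs)
\begin{equation}\label{sysI}
\dot a_\pm=(n-2)a_0a_\pm,\qquad \dot a_0=\delta-a_0^2+4(n-1)a_+a_- .
\end{equation}
If $n=2$, this is a Riccati equation with constant coefficients. Otherwise, put $a_0=\dot g/((n-2)g)$, so that $a_\pm=c_\pm g$ with $c_\pm$ constant. The quantity $Z=a_0^2-\delta-4a_+a_-$ obeys $\dot Z=-2a_0Z$. Hence $g$ is given by the quadrature
\[
\dot g^2=(n-2)^2g^2\bigl(\delta+4c_+c_-g^2+K_1g^{2/(2-n)}\bigr),
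\]
with $K_1$ constant. Maire's solution has $K_1=0$.

For family (II), the PDE reduces to
\begin{equation}\label{sysII}
\begin{gathered}
\dot A_\pm=2sA_\pm-2B_\pm^2,\qquad \dot B_\pm=A_\pm B_\mp-sB_\pm,\\
\dot s=\tfrac13A_+A_-+\tfrac23B_+B_--s^2+\delta .
\end{gathered}
\end{equation}

Finally, let $\alpha$ be any constant and let $W(\xi)$ solve $W'=W\tanh(\xi/n)+\alpha$. Differentiating once gives $N[W]=(2-n)\alpha W'-\alpha^2$. Therefore
\begin{equation}\label{wave}
w=\cosh^n\frac{\xi}{n}\,\Bigl[K+\alpha\int_0^\xi\cosh^{-n}\frac{\eta}{n}\,d\eta\Bigr],\qquad \xi=x-x_0+(2-n)\alpha t,
\end{equation}
solves (\ref{PDE}) if and only if $\alpha^2=\delta$. This is the solution which \cite[\S5.3.3]{Conte} defines by a Lam\'e equation. For $n=2m$ it takes the form (III). Indeed,
\[
\frac jm\cosh\frac{\xi}{2m}\cosh\frac{j\xi}{m}-\sinh\frac{\xi}{2m}\sinh\frac{j\xi}{m}
=\frac{m+j}{2m}\cosh\frac{(2j-1)\xi}{2m}-\frac{m-j}{2m}\cosh\frac{(2j+1)\xi}{2m},
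\]
and the sum of these terms over $1\le j\le m$, with weights $\binom{2m}{m+j}$, telescopes to $\frac12\binom{2m}m\cosh\frac\xi{2m}$.

Each family is invariant under translations and under $x\to-x$.

\section{Structure of singularities}\label{S3}

\subsection{Movable poles}

Suppose that the polar set of $w$ has a component other than a line $t=\mathrm{const}$. Near a generic point of it, $w\sim w_0(t)(x-X(t))^{-j}$ with $j\geq1$, and the pole of order $2j+2$ in (\ref{PDE}) gives $j(j+n)=0$. Hence, unless $n$ is a negative integer, the polar set is a discrete union of lines $t=\mathrm{const}$.

Membership of a family persists under analytic continuation in $t$, so we may shrink $D$ whenever convenient. Solutions independent of $x$ belong to (I). From now on, $w$ is therefore holomorphic in $\CC\times D$, and $w_x\not\equiv0$.

\subsection{Growth at infinity}

The next proof adapts the Wiman--Valiron method \cite{Hayman}, in the form due to Macintyre \cite{Macintyre}. A version for entire functions of two variables is given in \cite{FR}. Here $t$ is confined to a disc, and we control $w_t$ by using the distance to the boundary as a weight.

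\begin{lemma}\label{L1}
(i) For each $\varepsilon>0$, $|w|+|w_t|=O(e^{(1+\varepsilon)|x|})$, locally uniformly in $t$.

(ii) Let $D_1$ be a disc with closure in $D$. After replacing $x$ by $-x$ if necessary, there are points $(x_j,t_j)\in\CC\times D_1$, with $\operatorname{Re}x_j>0$ and $|x_j|\to\infty$, at which $w_x/w\to1$ and $\log|w|\ge(1-o(1))|x_j|$.
\end{lemma}

\begin{proof}
Let $\Delta(t)$ be the distance from $t$ to $\partial D_1$, and put
\[
\Phi(\ell)=\log\max\{\Delta(t)|w(x,t)|:\ |x|\le e^\ell,\ t\in\overline{D_1}\}.
\]
This function is nondecreasing, and convex by the three circles theorem. Let $\nu(\ell)$ be its right derivative. If $\nu$ were bounded, $w$ would be a polynomial in $x$ of positive degree, and nothing in (\ref{PDE}) could balance $w^2$. So $\nu\to\infty$ and $\Phi\to\infty$ as $\ell\to\infty$.

The maximum is reached at a point $(x_\ell,t_\ell)$ with $|x_\ell|=e^\ell$ and $t_\ell\in D_1$. On the disc $|t-t_\ell|\le\Delta(t_\ell)/2$ we have $|w(x_\ell,t)|\le2|w(x_\ell,t_\ell)|$. Cauchy's estimate gives $|w_t/w^2|\le4e^{-\Phi(\ell)}$ at $(x_\ell,t_\ell)$. Since $|w|\to\infty$ there,
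\begin{equation}\label{atmax}
n\frac{w_{xx}}{w}+(1-n)\frac{w_x^2}{w^2}\to1\qquad\text{at }(x_\ell,t_\ell).
\end{equation}

For large $j$ let $\ell_j=\inf\{\ell:\nu(\ell)\ge j^4\}$, and let $E$ be the union of the intervals $|\ell-\ell_j|\le j^{-2}$. This set has finite measure. If $\ell\notin E$ and $\ell_j<\ell<\ell_{j+1}$, then $j^4\le\nu\le(j+1)^4$ within distance $(j+1)^{-2}$ of $\ell$. Consequently $\Phi(\ell+\tau/\nu(\ell))-\Phi(\ell)\to\tau$, locally uniformly in $\tau$, as $\ell\to\infty$ outside $E$. The entire functions
\[
f_\ell(z)=w(x_\ell e^{z/\nu(\ell)},t_\ell)\big/w(x_\ell,t_\ell)
\]
then form a normal family, and each limit $f$ satisfies $|f(z)|\le|e^z|$ and $f(0)=1$. Hence $f_\ell\to e^z$. The first two derivatives at $z=0$ give
\[
w_x/w\sim\nu/x_\ell,\qquad w_{xx}/w\sim(\nu/x_\ell)^2 ,
\]
and (\ref{atmax}) becomes $(\nu/x_\ell)^2\to1$. Thus $\nu(\ell)\sim e^\ell$ outside $E$, and then everywhere by monotonicity. So $\Phi(\ell)\sim e^\ell$, which gives (ii). Since $D_1$ is arbitrary, this and Cauchy's estimate give (i).
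\end{proof}

\subsection{Leading behaviour on a half-line}

\begin{lemma}\label{L2}
After a translation of $x$ and a shrinking of $D$, there are $\gamma\in(0,1)$ and a holomorphic function $A(t)$ without zeros such that $v=w-Ae^x$, $v_x$ and $v_{xx}$ are $O(e^{(1-\gamma)x})$ for real $x\to+\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
The function $q=w_x/w-1$ satisfies
\begin{equation}\label{Ric}
nq_x+(2+q)q=r,\qquad r=(w_t-\delta)/w^2 .
\end{equation}
Take $j$ large in Lemma~\ref{L1}. On a small disc $D'\subset D_1$ centred at $t_j$ we have $|q(x_j,t)|<0.1$ and $|w(x_j,t)|>e^{0.9|x_j|}$. Follow the half-line $x=x_j+\tau$, $\tau\ge0$. As long as $|q|\le0.1$,
\begin{equation}\label{big}
|w|\ge e^{0.9(|x_j|+\tau)}\geq e^{0.9|x|},\qquad |r|\le Ce^{-0.7(|x_j|+\tau)},
\end{equation}
with $C$ independent of $j$, by Lemma~\ref{L1}(i). We claim that, for $j$ large, $|q|$ never reaches $0.1$ for any $t\in D'$.

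If $n>0$, at a first point where $|q|=0.1$ we would have
\[
\tfrac n2\,\partial_\tau|q|^2\le-2|q|^2+|q|^3+|r||q|<0,
\]
which is impossible.

If $n<0$, suppose that such a first point $(x_j',t_j')$ exists for infinitely many $j$. Put $W_j(z)=w(x_j'+z,t_j')/w(x_j',t_j')$. By (\ref{big}) and Lemma~\ref{L1}(i), $N[W_j]\to0$ locally uniformly in $\CC$. Along a subsequence, $W_j'(0)\to p$ with $|p-1|=0.1$. The solution of $N[W]=0$ with $W(0)=1$, $W'(0)=p$ is
\[
W=U^n,\qquad U=\cosh(z/n)+p\sinh(z/n),
\]
and $U$ has simple zeros because $p\ne\pm1$. Choose a positively oriented simple loop through $0$ which avoids these zeros and encloses exactly one of them. The ODE is regular where $W\ne0$, so by continuous dependence $W_j'/W_j\to nU'/U$ on the loop. The number of zeros of the entire function $W_j$ inside the loop thus tends to $n<0$, which is absurd. This proves the claim.

Move $x_j$ to the origin, and read (\ref{Ric}) as a linear equation for $q$ with given coefficient $(2+q)/n$. The real part of this coefficient has the sign of $n$ and modulus at least $1.9/|n|$. Integrate from $0$ if $n>0$, and from $+\infty$ if $n<0$, using that $q$ is bounded. We obtain $q,q_x=O(e^{-\gamma x})$ for any $\gamma<\min(0.7,\,1.9/|n|)$. The lemma follows with $A=w(0,t)\exp\int_0^\infty q\,dx$.
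\end{proof}

\section{Truncations}\label{S4}

\subsection{The expansion at infinity terminates}

By an \emph{exponential sum} we mean a finite sum $\sum a_\lambda e^{\lambda x}$, in which the exponents $\lambda$ are real constants and each $a_\lambda$ is a polynomial in $x$ with coefficients holomorphic in $t$.

\begin{lemma}\label{L3}
The solution $w$ is an exponential sum with exponents in $[-1,1]$ and highest term $A(t)e^x$.
\end{lemma}

\begin{proof}
With $\mu=2/n$, the PDE for $v=w-Ae^x$ is
\begin{equation}\label{eqv}
A\,\cL v=\dot A+e^{-x}\bigl(v_t-\delta-N[v]\bigr),\qquad \cL=n(\partial_x-1)(\partial_x-1+\mu).
\end{equation}
Suppose that $v=v_*+O(e^{\theta x})$ on the half-line, where $v_*$ is an exponential sum and $\theta\le1-\gamma$. Such estimates are meant to hold together with two $x$-derivatives, locally uniformly in $t$. By Lemma~\ref{L2} we can start with $v_*=0$ and $\theta=1-\gamma$.

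Cauchy's estimate gives $(v-v_*)_t=O(e^{\theta x})$, and moreover $N[v]-N[v_*]=O(e^{(1-\gamma+\theta)x})$. So $\cL v$ is an exponential sum up to an error bounded by a multiple of $e^{(\theta-\gamma)x}$. Now, if $G=O(e^{\kappa x})$, the equation $F_x-\lambda F=G$ has a solution $F=O((1+x)e^{\kappa x})$ holomorphic in $t$: integrate from $0$ if $\kappa\ge\lambda$, and from $+\infty$ otherwise. Applying this to both factors of $\cL$, we recover the hypothesis with a new $v_*$ and with $\theta-\gamma/2$ in place of $\theta$.

After finitely many steps $\theta\le-2$. Let $w_*$ be the sum of those terms of $Ae^x+v_*$ whose exponent is at least $-1$. For fixed $t$, the entire function $f=w-w_*$ has exponential type at most $1$, by Lemma~\ref{L1}. It is $O(e^{-(1+\varepsilon)x})$ on the positive axis, for some $\varepsilon>0$. If $f\not\equiv0$, its indicator $h(\vartheta)=\limsup_{r\to\infty} r^{-1}\log|f(re^{i\vartheta})|$ satisfies $h(0)+h(\pi)\ge0$ \cite[Ch.~5]{Boas}. Here $h(0)\le-1-\varepsilon$ and $h(\pi)\le1$, so $f\equiv0$.
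\end{proof}

The rest of the proof is algebraic. We shrink $D$ so that each function of $t$ met below either vanishes identically or has no zero.

Suppose that the lowest exponent $\lambda$ of $w$ is negative. The terms of exponent $2\lambda$ in (\ref{PDE}) give $N[a_\lambda e^{\lambda x}]=0$. The logarithmic derivative $p=\lambda+(\deg a_\lambda)/x+O(x^{-2})$ of this term therefore satisfies $np_x+p^2=1$. Hence $\lambda=-1$ and $\deg a_\lambda=0$. We record this as follows.

\medskip\noindent
\emph{Mirror principle.} If $w$ has a negative exponent, its lowest term is $C(t)e^{-x}$, and $w(-x,t)$ also has the form stated in Lemma~\ref{L3}.
\medskip

If the highest exponent of $v$ is positive, it exceeds all the exponents on the right of (\ref{eqv}). The highest term of $v$ is then annihilated by $\cL$, and we can write it as
\begin{equation}\label{beta}
nA\beta(t)\,e^{(1-\mu)x},\qquad \beta\neq0 .
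\end{equation}
Since $0<1-\mu<1$, this requires $n>2$.

\subsection{Case where $v$ has no positive exponent}

This case includes all $n\le2$, and so the physical range. The right side of (\ref{eqv}) is $\dot A$ plus terms of exponent at most $-1$. An exponent of $v$ in $(-1,0)$ must therefore equal $1-\mu$, which forces $1<n<2$. By the mirror principle, $w(-x,t)$ would then have an exponent in $(0,1)$, and this requires $n>2$.

Hence $w=Ae^x+a_0+Ce^{-x}$, with $C$ independent of $x$ and possibly zero. The terms of exponent $0$ give $\dot a_0=N[a_0]+\delta+4(n-1)AC$, so the polynomial $a_0$ has degree zero in $x$. This is family (I).

\subsection{Case (\ref{beta}), $n$ not an even integer}\label{S43}

The first step is valid for every $n>2$. Put
\[
y=\beta e^{-\mu x},\qquad V=Ae^x(1+y)^n,\qquad \rho=w-V,
\]
where $V$ is expanded as a formal series in $y$. Since $N[V]=0$, the PDE reads
\begin{equation}\label{eqrho}
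nV\rho_{xx}+2(1-n)V_x\rho_x+(nV_{xx}-2V)\rho=V_t+\rho_t-\delta-N[\rho].
\end{equation}
The operator on the left is $Ae^x\cL+\sum_{i\ge1}e^{(1-i\mu)x}\cL_i$, where the $\cL_i$ have coefficients independent of $x$.

All the exponents of $\rho$ are below $1-\mu$, and $\cL$ is injective on $\CC[x]e^{\lambda x}$ for $\lambda<1-\mu$. If the highest exponent $\lambda$ of $\rho$ were positive, the left side of (\ref{eqrho}) would have the exponent $1+\lambda>\max(1,2\lambda)$, which the right side lacks. So $\rho$ has no positive exponent, and the only positive exponents on the right are those of $V_t$. A descending induction on the exponent now gives:
\begin{equation}\label{struct}
\text{each term of $\rho$ with exponent $>-1$ is of the form }\rho_j(t)\,y^j,\quad j=0,1,2,\dots
\end{equation}

Assume now that $n/2$ is not an integer. Then the exponents $1-j\mu$ of $V$ differ from those in (\ref{struct}). Choose an integer $j$ with $n/2<j<n$. As $\binom nj\ne0$, $w$ has the exponent $1-j\mu\in(-1,0)$. By the mirror principle,
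\[
w=\tilde V+\tilde\rho,\qquad \tilde V=Ce^{-x}(1+\tilde\beta e^{\mu x})^n,
\]
where $\tilde\rho$ has no negative exponent. Every negative exponent of $w$ is therefore of the form $-1+j'\mu$. This has two consequences.

First, $1-j\mu=-1+j'\mu$, so $n=j+j'$ is an odd integer and $V,\tilde V$ are finite sums. Second, the terms with $j\geq1$ in (\ref{struct}) are absent, and likewise for $\tilde\rho$. Hence $V$ and $\tilde V$ have the same terms of exponents $\pm1/n$. Two consecutive terms determine the $n$th power of a binomial, so $V=\tilde V$ and $w=V+\rho_0(t)$. Equation (\ref{eqrho}) becomes
\[
\rho_0\,(nV_{xx}-2V)=V_t+\dot\rho_0+\rho_0^2-\delta .
\]
At a zero of $V$, the function $V_{xx}$ vanishes to the exact order $n-2\ge1$, while $V$ and $V_t$ vanish to a higher order. This gives first $\dot\rho_0+\rho_0^2=\delta$ and then $\rho_0=0$, contrary to $\delta\neq0$. There is no solution in this case.

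\subsection{Case (\ref{beta}), $n=2m$}

Now $V=My^{-m}(1+y)^{2m}$ with $M=A\beta^m\neq0$. By (\ref{struct}) and the mirror principle,
\[
\rho=\sum_{j=0}^m\binom{2m}{m+j}r_j(t)\,y^j .
\]
For $m=2$ this is family (II). Let $m\ge3$.

Multiply (\ref{eqrho}) by $\frac m2(1+y)^2/V$, and use
\[
\partial_x=-\frac ym\,\partial_y,\qquad \frac{V_x}V=\frac{1-y}{1+y},\qquad n\frac{V_{xx}}V=1+(n-1)\frac{V_x^2}{V^2}.
\]
The operator on the left then maps $y^j$ to
\[
(j+m)(j+m-1)y^j+2(j^2-m^2)y^{j+1}+(j-m)(j-m+1)y^{j+2}.
\]
With $r_{-1}=r_{-2}=0$, the equation reads, modulo $y^m$,
\[
2m(2m-1)\sum_{j=0}^{m-1}\binom{2m-2}{m-2+j}(r_j-2r_{j-1}+r_{j-2})y^j
=\frac m2\Bigl[\frac{\dot M}{M}(1+y)^2+m\frac{\dot\beta}{\beta}(y^2-1)\Bigr].
\]
Put $\kappa=m\binom{2m}m$. The coefficients of $1,y,y^2$ give
\begin{gather}
(4m-2)r_0-(3m-2)r_1+(m-1)r_2=0,\label{con}\\
\frac{\dot M}{M}=\kappa(r_1-2r_0),\qquad m\frac{\dot\beta}{\beta}=\kappa\Bigl(r_1-\frac{4m-2}{m}r_0\Bigr).\label{dyn}
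\end{gather}
If $m\ge4$, the coefficient of $y^3$ adds $r_3-2r_2+r_1=0$.

We claim that $r_1=\dots=r_m=\tilde M-M$ for some $\tilde M(t)$. If $w$ has no negative exponent, this holds with $\tilde M=0$. Otherwise, $w(-x,t)$ is not in family (I), so the same analysis applies to it, with data $\tilde M,\tilde\beta\ne0$. Comparing the negative exponents in the two descriptions of $w$ gives
\[
M+r_j=\tilde Mz^j\quad(1\le j\le m),\qquad z=1/(\beta\tilde\beta),
\]
and we must show that $z=1$. For $m\ge4$ this follows from $r_3-2r_2+r_1=\tilde Mz(z-1)^2$.

For $m=3$, let $20c_0=20(M+r_0)$ be the term of $w$ independent of $x$. Equation (\ref{con}) reads $10c_0=5M+\tilde M(7z-2z^2)$, and it also holds with $M$ and $\tilde M$ exchanged. Hence
\[
(M-\tilde M)(z-1)(2z-5)=0 .
\]
Equations (\ref{dyn}) and their mirror images give
\[
\dot M=\dot{\tilde M}=24M\tilde Mz(z-1),\qquad \dot z=-\tfrac{40}{3}(M+\tilde M)z(z-1)^2 .
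\]
If $z=5/2$, the second equation gives $M+\tilde M=0$, which contradicts the first. If $M=\tilde M$ and $z\neq1$, then $z$ is not constant, while $M^{10}(z-1)^9$ is a nonzero constant. The terms of (\ref{PDE}) independent of $x$ take the form $\delta=M^2\Pi(z)$, where $\Pi$ is a polynomial with constant coefficients. So $\Pi(z)^5$ is a nonzero constant multiple of $(z-1)^9$, which is impossible. The claim is proved.

Now (\ref{con}) gives $r_0=(\tilde M-M)/2$. By (\ref{dyn}) and its mirror image, $M$ and $\tilde M$ are constant. Put $\xi=x-m\log\beta$ and $\alpha=\frac12\binom{2m}m(M-\tilde M)$. Then (\ref{dyn}) gives $\xi_t=(2-n)\alpha$, and
\[
w=\frac{M+\tilde M}{2}\Bigl(2\cosh\frac{\xi}{2m}\Bigr)^{2m}+(M-\tilde M)\sum_{j=1}^m\binom{2m}{m+j}\sinh\frac{j\xi}{m}.
\]
By Section~\ref{S2}, this is a solution exactly when $\alpha^2=\delta$. It is family (III), and Theorem~\ref{T1} is proved.\qed

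\section{Solutions, case $b=-4/3$}\label{S5}

\subsection{Polynomials of degree two in $\cosh(x/2)$}

These are the even members of family (II), for which $A_\pm=A$ and $B_\pm=B$.

\begin{theorem}\label{T2}
Let $\wp,\zeta,\sigma$ be the Weierstrass functions with invariants $g_2=\frac43\delta^2$ and $g_3\ne\pm\frac8{27}\delta^3$. Let $a$ be a point where $\wp(a)=\delta/3$, let $C$ be a constant, and put
\[
\phi_\pm(t)=\frac{\sigma(t\pm a)\,\sigma(t\pm2a)}{\sigma(a)\,\sigma(2a)\,\sigma(t)^2}\,e^{\mp3\zeta(a)t},\qquad \phi=\phi_+-C^2\phi_- .
\]
Then
\begin{equation}\label{ell}
w=\frac1\delta\Bigl[\Bigl(\wp(t)-\frac\delta3\Bigr)\frac{\dot\phi}{\phi}-\wp'(t)\Bigr]\Bigl(1+\cosh^2\frac x2\Bigr)
+\frac{\dot\phi}{\phi}+\frac{2C\wp'(a)}{\phi}\cosh\frac x2
\end{equation}
solves (\ref{PDE}) with $n=4$. Up to a translation of $t$, it is the generic even member of family (II). With both translations it depends on four arbitrary constants.
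\end{theorem}

\begin{proof}
Put $g=A-s$ and $h=A+3s$. Then
\begin{equation}\label{wgh}
w=\frac h6\Bigl(\cosh^2\frac x2+1\Bigr)+\frac g2\Bigl(\cosh^2\frac x2-1\Bigr)+\frac43B\cosh\frac x2,
\end{equation}
and (\ref{sysII}) becomes
\[
\dot B=gB,\qquad \dot h=gh+3\delta,\qquad \dot g=\tfrac16h^2-\tfrac12g^2-\tfrac83B^2-\delta .
\]
Define $p$ and $p_1$ by
\begin{equation}\label{change}
6p=\tfrac32g^2-\tfrac16h^2+\tfrac83B^2+2\delta,\qquad 6p_1=-g(6p+\delta)-\delta h .
\end{equation}
Because $\delta\ne0$, the map $(g,h,B^2)\mapsto(g,p,p_1)$ is invertible. It transforms the system into
\[
\dot p=p_1,\qquad \dot p_1=6p^2-\tfrac23\delta^2,\qquad \dot g=g^2-6p+\delta .
\]
So generically $p=\wp(t-t_0)$, and we take $t_0=0$. The substitution $g=-\dot\phi/\phi$ turns the last equation into the Lam\'e equation
\begin{equation}\label{Lame}
\ddot\phi=(6\wp-\delta)\phi .
\end{equation}
Then $h$ and $B^2$ are given by (\ref{change}), and $B\phi$ is constant.

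The functions $\phi_\pm$ are Hermite's solutions of (\ref{Lame}) \cite[Ch.~23]{WW}, as we now check. Let $c_1=\wp'(a)$, so that $c_1^2=-\frac8{27}\delta^3-g_3\ne0$. Since $\wp''(a)=0$, the duplication formulae give $\wp(2a)=-2\delta/3$, $\wp'(2a)=-c_1$ and $\zeta(2a)=2\zeta(a)$. The addition formulae then give
\[
X\equiv\phi_+\phi_-=\Bigl(\wp-\frac\delta3\Bigr)\Bigl(\wp+\frac{2\delta}3\Bigr),\qquad \frac{\dot\phi_\pm}{\phi_\pm}=\frac{\dot X\mp\delta c_1}{2X}.
\]
Equation (\ref{Lame}) for $\phi_\pm$ amounts to $2X\ddot X-\dot X^2+\delta^2c_1^2=4(6\wp-\delta)X^2$. This follows from $\wp'^2=4(\wp-\delta/3)X+c_1^2$ and $\wp''=6\wp^2-\frac23\delta^2$. The two solutions are independent because $\delta c_1\neq0$.

It remains to find the constant $B\phi$, which we evaluate at $t=a$. There $\phi_-=0$, $\phi_+\dot\phi_-=\delta c_1$ and $\dot\phi_+=c_1\phi_+/\delta$. Equations (\ref{change}) give
\[
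\tfrac83B^2\phi^2=-\frac{6c_1}{\delta}\,\phi\Bigl(\dot\phi-\frac{c_1}{\delta}\phi\Bigr)=6c_1^2C^2 .
\]
With a suitable sign of $C$, we have $B=3c_1C/(2\phi)$, and (\ref{wgh}) becomes (\ref{ell}).
\end{proof}

\subsection{General solution}

Following the idea of \cite{Svir}, we differentiate (\ref{sysII}). With $P=A_+A_-$ and $R=B_+B_-$, the result is
\begin{equation}\label{Garnier}
\begin{gathered}
\ddot A_\pm=(Q+2\delta)A_\pm,\qquad \ddot B_\pm=(Q-\delta)B_\pm,\qquad \ddot s=(Q-2\delta)s,\\
Q=\tfrac23(P-4R+3s^2).
\end{gathered}
\end{equation}
In \cite{Svir}, all five coefficients obey a single Lam\'e equation. The production term splits it into three equations with different eigenvalues. The key observation is that (\ref{Garnier}) is an instance of Garnier's system of coupled oscillators \cite{Garnier}, so that the classical separation of variables \cite{Dubrovin,Mumford} applies. Define
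\begin{align*}
L&=A_+B_-^2-A_-B_+^2,\qquad \Sigma=A_+B_-^2+A_-B_+^2,\qquad T(\omega)=(\omega-2\delta)(\omega+\delta)^2,\\
f(\omega)&=(\omega-2\delta)(\omega+\delta)-\tfrac13P(\omega+\delta)+\tfrac43R(\omega-2\delta),\\
G(\omega)&=(\omega+2\delta)f(\omega)-s^2(\omega-2\delta)(\omega+\delta),\\
\cP(\omega)&=\tfrac14\dot G^2-\tfrac12G\ddot G+(Q+\omega)G^2 .
\end{align*}
Time derivatives are computed with (\ref{sysII}), so all these are polynomials in $A_\pm,B_\pm,s$ and $\omega$.

\begin{theorem}\label{T3}
The system (\ref{sysII}) has two independent polynomial first integrals $L$ and $J$, where $J$ is defined by the identity
\begin{equation}\label{curve}
\cP(\omega)=(\omega+2\delta)\bigl(T(\omega)^2+J\,T(\omega)+4\delta^3L^2\bigr).
\end{equation}
For initial data outside a proper algebraic subset of $\CC^5$, the curve $Y^2=\cP(\omega)$ has genus three. The zeros $\omega_j$ of $G$ then define points $(\omega_j,Y_j)$ of this curve, with $Y_j=-\frac12\dot G(\omega_j)$, which solve the Jacobi inversion problem
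\begin{equation}\label{Jacobi}
\sum_{j=1}^3\int^{(\omega_j,Y_j)}\frac{(1,\ \omega,\ \omega^2)\,d\omega}{2Y}=(t_1,\ t_2,\ t+t_3).
\end{equation}
The constants $t_1,t_2,t_3$ are fixed by the initial data. The solution is
\begin{equation}\label{recon}
\begin{gathered}
P=-\frac{1}{4\delta^2}\prod_{j=1}^3(2\delta-\omega_j),\qquad R=\frac{1}{4\delta^2}\prod_{j=1}^3(\delta+\omega_j),\qquad s=\frac{\dot P+2\dot R}{4(P-R)},\\
B_\pm=\sqrt R\,\exp\Bigl(\pm\frac L2\int\frac{dt}{R}\Bigr),\qquad A_\pm=\frac{\dot B_\pm+sB_\pm}{B_\mp}.
\end{gathered}
\end{equation}
\end{theorem}

By (\ref{Jacobi}), the symmetric functions $P$ and $R$ are expressed by the theta functions of the curve \cite[Ch.~IIIa]{Mumford}. The constant in the last quadrature is the translation of $x$.

\begin{proof}
\emph{First integrals.} The quantity $L=B_-\dot B_+-B_+\dot B_-$ is a Wronskian, so it is constant by (\ref{Garnier}). Each of $P,R,s^2$ is a product $X_e=\psi_+\psi_-$ of two solutions of $\ddot\psi=(Q+e)\psi$, with $e=2\delta,-\delta,-2\delta$ respectively. Hence $\dddot X_e=4(Q+e)\dot X_e+2\dot QX_e$. Moreover
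\[
\frac{G}{(\omega-2\delta)(\omega+\delta)(\omega+2\delta)}=1-\frac{P/3}{\omega-2\delta}+\frac{4R/3}{\omega+\delta}-\frac{s^2}{\omega+2\delta},
\]
and the residues sum to $-Q/2$. It follows that $\dddot G=4(Q+\omega)\dot G+2\dot QG$, so $\cP$ is independent of $t$.

\emph{Form of the curve.} The identity (\ref{curve}) is a set of polynomial relations between first integrals. The trajectories which cross $s=0$ transversally fill an open set, so it is enough to check it for $s=0$. From (\ref{sysII}),
\begin{equation}\label{PR}
\dot P=4sP-2\Sigma,\qquad \dot R=\Sigma-2sR .
\end{equation}
For $s=0$ this gives $\dot G=2\Sigma(\omega+2\delta)(\omega-\delta)$. Since $(\omega+2\delta)(\omega-\delta)^2=T+4\delta^3$,
\[
\frac{\cP}{\omega+2\delta}=\Sigma^2(T+4\delta^3)+fH,\qquad H=(Q+\omega)G-\tfrac12\ddot G .
\]
Let $\gamma_1,\gamma_2$ be the zeros of $f$. We claim that
\[
H=\prod_{i=1}^2\frac{T(\omega)-T(\gamma_i)}{\omega-\gamma_i}.
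\]
Both sides are monic quartics, with the same coefficient $\gamma_1+\gamma_2=\delta+Q/2$ of $\omega^3$. It suffices to compare them at $\omega=2\delta,-\delta,-2\delta$. Since $G(e)=-4\delta^2X_e$, we have $H(e)=4\delta^2\dot\psi_+\dot\psi_-$. The three values of $H$ are thus $16\delta^2R^2$, $4\delta^2PR$ and $4\delta^2\dot s^2$. The three values of the product are $f(-\delta)^2$, $f(2\delta)f(-\delta)$ and $f(\delta)^2$. They agree, because
\[
f(-\delta)=-4\delta R,\qquad f(2\delta)=-\delta P,\qquad f(\delta)=-2\delta\dot s .
\]
Therefore
\[
\frac{\cP}{\omega+2\delta}=\bigl(T-T(\gamma_1)\bigr)\bigl(T-T(\gamma_2)\bigr)+\Sigma^2(T+4\delta^3).
\]
This is a monic quadratic in $T$ with constant term $4\delta^3(\Sigma^2-4PR^2)=4\delta^3L^2$, which proves (\ref{curve}).

The values of $\gamma_1,\gamma_2,\Sigma$ can be chosen freely in an open set, so $J$ and $L$ are independent. For generic data the quadratic has two distinct roots, different from the critical values $0$ and $-4\delta^3$ of $T$. Then $\cP$ has seven simple zeros, and the genus is three.

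\emph{Separation.} For generic data the $\omega_j$ are distinct and $Y_j\neq0$. The definition of $\cP$ gives $Y_j^2=\cP(\omega_j)$. Differentiating $G(\omega_j)=0$ gives
\[
\dot\omega_j=2Y_j\Big/\prod_{i\ne j}(\omega_j-\omega_i).
\]
By Lagrange's identity, $\sum_j\omega_j^l\dot\omega_j/(2Y_j)$ equals $0,0,1$ for $l=0,1,2$. This is (\ref{Jacobi}). Finally, (\ref{recon}) follows from $G(e)=-4\delta^2X_e$, from (\ref{PR}), from $\frac{d}{dt}\log(B_+/B_-)=L/R$, and from the equation for $\dot B_\pm$ in (\ref{sysII}).
\end{proof}

\section{Conclusion}

Theorem~\ref{T1} settles both suggestions of \cite{Conte} within the meromorphic class. For $b>0$, no method, and in particular no truncation with two or more singular manifolds, can produce a meromorphic solution outside family (I). Every other physical solution, such as (\ref{wave}), fails to be single-valued and meromorphic in the complex $x$-plane.

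For $b\neq0,-1$, a polynomial of degree two in a hyperbolic cosine, with both harmonics present, can be a solution only if $b=-4/3$. For this value, the two elementary solutions of \cite{Conte} lie in a five-parameter family, whose generic member is given by Theorem~\ref{T3} and whose generic even member is the elliptic-function solution (\ref{ell}).

\textit{Remark}. Three questions are not treated here. They are the value $b=-1$, the classification of multivalued solutions, and the classification of solutions with movable poles when $b=-j/(j+1)$, $j=1,2,\dots$ Solutions of the last kind exist, as (\ref{wave}) with $n=-j$ shows, so the restriction in Theorem~\ref{T1} cannot simply be dropped.

\end{document}
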